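\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calC}{\mathcal{C}}

\begin{document}

\title[Theta series and the parity of the partition function]{Theta series modulo 2 and the parity of the partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11P83, 11F33, 11F27}

\begin{abstract}
The partition function $p(n)$ is expected to be even and odd equally often. The best lower bounds known for the number of even, or odd, values with $n\leq X$ have exponent $4/5$. We pass this exponent for both parities. For every $\beta<(1+\sqrt5)/4=0.8090\dots$, each parity occurs at least $X^{\beta}$ times for arbitrarily large $X$, and there is such an $X$ in every interval $[Y,Y^8]$ with $Y$ large. We multiply Frobenius powers of the generating function by unary and binary theta series to obtain short recurrences modulo 2. These show that a parity which is rare at one scale is common at a larger one.
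\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

The partition function $p(n)$ satisfies a wealth of congruences modulo primes $\ell\geq5$, and yet very little is known about it modulo 2. For $\nu\in\{0,1\}$ we let
$$
N_\nu(X):=\#\{1\leq n\leq X\ :\ p(n)\equiv\nu\pmod 2\}.
$$
The computations of Parkin and Shanks \cite{PS} led to the conjecture that $N_0(X)\sim N_1(X)\sim X/2$. Here we consider lower bounds for these two functions.

Kolberg \cite{Kolberg} proved that both are unbounded, and the work of Ono \cite{Ono} and Radu \cite{Radu} extends this fact to every arithmetic progression. Nicolas, Ruzsa and S\'ark\"ozy \cite{NRS} obtained bounds of the shape $X^{1/2+o(1)}$. After refinements by Serre (in the appendix to \cite{NRS}), Ahlgren \cite{Ahlgren} and others, Bella\"iche and Nicolas \cite{BN} and Bella\"iche, Green and Soundararajan \cite{BGS} proved, respectively, that
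$$
N_0(X)\gg\sqrt X\log\log X\qquad\text{and}\qquad N_1(X)\gg\frac{\sqrt X}{\log\log X}.
$$
New bounds for both parities were recently obtained by Wang \cite{Wang}. The strongest estimate of which we are aware is
\begin{equation}\label{fourfifths}
N_\nu(X)\gg\frac{X^{4/5}}{\log X},
\end{equation}
which appears, in the wider setting of multipartitions, in the preprint \cite{Multi}. We prove that $4/5$ is not the exponent of growth for either parity.

\begin{theorem}\label{main}
Suppose that $\beta<\frac{1+\sqrt5}{4}=0.8090\dots$. If $Y$ is sufficiently large in terms of $\beta$, then the following are true:

\smallskip
\noindent
(1) There is an $X\in[Y,Y^8]$ for which $N_1(X)>X^\beta$.

\smallskip
\noindent
(2) There is an $X\in[Y,Y^8]$ for which $N_0(X)>X^\beta$.

\smallskip
\noindent
In particular, for $\nu\in\{0,1\}$ we have that
$$
\limsup_{X\to\infty}\frac{\log N_\nu(X)}{\log X}\geq\frac{1+\sqrt5}{4}.
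$$
\end{theorem}

\begin{remark}
Theorem~\ref{main} falls well short of the Parkin--Shanks conjecture. It also gains a power of $X$ over (\ref{fourfifths}) only for the $X$ which it provides. We do not improve (\ref{fourfifths}) for every large $X$.
\end{remark}

Theorem~\ref{main} rests on a family of recurrences, which we state in the field $\F_2((q))$. We define the coefficients $c(n)\in\F_2$ by
\begin{equation}\label{deff}
f(q)=\sum_{n\in\Z}c(n)q^n:=q^{-1}\prod_{m=1}^\infty\frac{1}{1-q^{24m}}=\sum_{n=0}^\infty p(n)q^{24n-1}.
\end{equation}
For positive integers $a$ and $n$ with $\gcd(n,6)=1$, we let
\begin{equation}\label{defF}
b(a,n):=\sum_{d\mid\gcd(a,n)}c\left(\frac{an}{d^2}\right)\qquad\text{and}\qquad F_n(q):=q^{-n}+\sum_{a=1}^\infty b(a,n)q^a.
\end{equation}
Thus $F_1=f$. Each $d$ in this sum has $d^2\equiv1\pmod{24}$, and so $b(a,n)=0$ unless $an\equiv-1\pmod{24}$. We also require the discriminant function modulo 2, which by Jacobi's identity is the unary theta series
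\begin{equation}\label{defDelta}
\Delta(q):=q\prod_{m=1}^\infty(1-q^m)^{24}=\sum_{t\geq1\ \mathrm{odd}}q^{t^2}\in\F_2[[q]].
\end{equation}

\begin{theorem}\label{recurrence}
Let $P\geq4$ be a power of 2, and let $k$ be a positive integer coprime to 6. Suppose that $g(q)=\sum_{m\geq1\ \mathrm{odd}}g_mq^m\in\F_2[[q]]$ is a polynomial in $\Delta$ of degree at most $P/3$. Then we have that
$$
\sum_{3m<kP}g_mF_{kP-3m}(q)=g(q^3)F_k(q^P).
$$
\end{theorem}

\begin{remark}
The fact behind Theorem~\ref{recurrence}, that each $F_n$ is a polynomial in $f$, is not new. It is the reduction modulo 2 of a replication formula for $j(3z)^{1/3}$ (see \cite{CN}). Congruences of this kind were used by Judge, Keith and Zanello \cite{JKZ} and by Chen \cite{Chen} to compare densities of odd values. Hecke translates of the generating function are also used in \cite{Multi}, where their subseries are estimated by a norm from a cyclic extension. Our contribution is to take $g$ to be a sparse theta series, and to use the assumed scarcity of a parity on {\it both} sides of the recurrence.
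\end{remark}

\begin{remark}
The exponent arises as follows. Suppose that $f$ has $M$ nonzero coefficients up to $q^T$, and let $P$ be slightly larger than $M^2$. There are about $M$ binary theta series $g$, each of density about $1/M$, to which Theorem~\ref{recurrence} applies. They are so sparse that almost no cancellation occurs in the products $g(q^3)f(q^P)$ up to $q^{PT}$. The left hand sides then supply about $M^3T$ odd partition numbers with index at most about $M^4T$. If $M=T^\beta$, then the exponent at this larger scale is $(3\beta+1)/(4\beta+1)$. For positive $\beta$, this exceeds $\beta$ exactly when $\beta<(1+\sqrt5)/4$.
\end{remark}

In Section~\ref{Hecke} we recall the relevant Hecke operators and prove Theorem~\ref{recurrence}. In Section~\ref{Theta} we introduce the binary theta series, and we bound the correlations of their coefficients. We prove Theorem~\ref{main} in Section~\ref{Proof}, using binary theta series for the odd values and the unary series (\ref{defDelta}) for the even values. Section~\ref{Examples} contains numerical examples. Throughout, $\tau(n)$ is the number of divisors of $n$, and we freely use the bound $\tau(n)=n^{o(1)}$.

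\section{Hecke operators modulo 2 and the proof of Theorem~\ref{recurrence}}\label{Hecke}

Here we identify $f$ with the reduction of a Hauptmodul, and we then prove Theorem~\ref{recurrence}.

\subsection{Basic facts about the cube root of $j$}

For $z$ in the upper half-plane we let $q:=e^{2\pi iz}$. Weber's function $\gamma_2(z):=E_4(z)/\eta(z)^8$ is a cube root of $j(z)$. It transforms under $\SL_2(\Z)$ by a character $\chi$ of order 3 which factors through $\SL_2(\F_3)$ (see \S12 of \cite{Cox}). The kernel of $\chi$ in $\SL_2(\F_3)$ is the quaternion subgroup, which contains $-1$ and is normal in $\GL_2(\F_3)$. The kernel $\Gamma$ of $\chi$ in $\SL_2(\Z)$ has one cusp, and $\gamma_2$ is a Hauptmodul for $\Gamma$ with its pole at that cusp.

We write
$$
J(z):=\gamma_2(3z)=\sum_{m\geq-1}C(m)q^m=q^{-1}+248q^2+4124q^5+\dots\in\Z((q)).
$$
Since $E_4\equiv1\pmod2$ and $(1-q^{3m})^8\equiv1-q^{24m}\pmod 2$, the reduction of $J$ modulo 2 is $f$.

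\begin{proposition}\label{Faber}
If $n\geq1$ is coprime to 6, then $F_n\in f\cdot\F_2[f]$.
\end{proposition}

\begin{proof}
Since $3\nmid n$, the matrices
$$
\mu=\begin{pmatrix}d&3h\\0&e\end{pmatrix},\qquad d,e\geq 1,\quad de=n,\quad 0\leq h<e,
$$
represent the orbits of $\SL_2(\Z)$, acting on the left, on integral matrices of determinant $n$. Each is congruent modulo 3 to $\pm D$, where $D:=\left(\begin{smallmatrix}1&0\\0&n\end{smallmatrix}\right)$. Let $G(z):=\sum_\mu\gamma_2(\mu z)$.

For $\sigma\in\Gamma$ we have $\mu\sigma=\sigma'\mu'$, where $\sigma'\in\SL_2(\Z)$ and $\mu\mapsto\mu'$ permutes the representatives. Then $\sigma'\equiv\pm D\sigma D^{-1}\pmod3$, and so $\sigma'\in\Gamma$. Therefore $G$ is a modular function for $\Gamma$ which is holomorphic away from the cusp, and so it is a polynomial in $\gamma_2$. In other words,
$$
G(3z)=\sum_{de=n}\ \sum_{h=0}^{e-1}J\left(\frac{dz+h}{e}\right)=\sum_{de=n}e\sum_mC(em)q^{dm}
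$$
is a polynomial in $J$. This polynomial has integer coefficients, because both series are integral and $J$ has leading coefficient 1. Each $e$ is odd, and so the right hand side reduces to $F_n$ modulo 2. Hence $F_n\in\F_2[f]$.

The exponents of $f^l$ are all $\equiv-l\pmod{24}$, and those of $F_n$ are all $\equiv-n\pmod{24}$. The powers of $f$ are linearly independent, and so only those with $l\equiv n\pmod{24}$ occur in $F_n$. In particular, $l=0$ does not occur.
\end{proof}

\subsection{Proof of Theorem~\ref{recurrence}}

By (\ref{deff}) and (\ref{defDelta}) we have that
$$
\Delta(q^3)=q^3\prod_{m=1}^\infty(1-q^{24m})^3=f^{-3}.
$$
Hence $g(q^3)$ is a polynomial in $f^{-1}$ of degree at most $P$. By Proposition~\ref{Faber}, the series $F_k(q^P)=F_k(q)^P$ lies in $f^P\cdot\F_2[f]$. It follows that $g(q^3)F_k(q^P)\in\F_2[f]$. Moreover, we have
$$
g(q^3)F_k(q^P)=\sum_{3m<kP}g_mq^{3m-kP}+O(q).
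$$
For odd $m$ the integer $kP-3m$ is coprime to 6, and so Proposition~\ref{Faber} applies to each $F_{kP-3m}$ in the theorem. The difference of the two sides is therefore a polynomial in $f=q^{-1}+\dots$ which is $O(q)$. Such a polynomial is zero. \qed

\section{Binary theta series}\label{Theta}

Here we recall the theta series of $\Q(\sqrt{-1})$ with 2-power conductor. Their reductions modulo 2 were studied by Nicolas and Serre \cite{NS}. We let
$$
\calG:=\{x+y\sqrt{-1}\ :\ x,y\in\Z,\ x>0\text{ odd},\ y\text{ even}\}.
$$
Every ideal of $\Z[\sqrt{-1}]$ with odd norm has exactly one generator in $\calG$.

Let $R\geq2$ be a power of 2. We say that $\alpha,\alpha'\in\calG$ are {\it equivalent} if $\alpha'\equiv\lambda\alpha\pmod{2R}$ for some odd $\lambda\in\Z$. The classes form the ring class group $\calC_R$ of conductor $2R$ (see Proposition~7.22 of \cite{Cox}), and complex conjugation acts on $\calC_R$ by inversion. For $C\in\calC_R$ we define
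$$
\theta_C(q)=\sum_{m\geq1\ \mathrm{odd}}r_C(m)q^m:=\sum_{\alpha\in C}q^{|\alpha|^2}\in\Z[[q]].
$$

\begin{proposition}\label{thetapoly}
For each $C\in\calC_R$, the reduction of $\theta_C$ modulo 2 is a polynomial in $\Delta$ of degree at most $R^2+1$.
\end{proposition}

\begin{proof}
The elements of $\calG$ with $y\equiv R\pmod{2R}$ form a class $C_0=C_0^{-1}$. We have $\theta_{C_0}=2\vartheta$, where
$$
\vartheta=\sum_m\vartheta(m)q^m:=\sum_{x,y\geq1\ \mathrm{odd}}q^{x^2+R^2y^2}.
$$
By (\ref{defDelta}), the reduction of $\vartheta$ is $\Delta^{R^2+1}$.

Every ring class contains a prime ideal of degree one (see Theorem~9.12 of \cite{Cox}). Let $\mathfrak p$ be such an ideal in $CC_0$, and let $\ell$ be its norm. An ideal of norm $\ell m$ is divisible by $\mathfrak p$ or by $\overline{\mathfrak p}$. Those divisible by both are $\ell$ times an ideal of norm $m/\ell$ in the same class. Counting the ideals of norm $\ell m$ in $C_0$ gives
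$$
r_{C_0}(\ell m)+r_{C_0}(m/\ell)=r_{C^{-1}}(m)+r_C(m)=2r_C(m),
$$
and so $r_C(m)=\vartheta(\ell m)+\vartheta(m/\ell)$. Hence $\theta_C$ is congruent modulo 2 to the image of $\eta^{24(R^2+1)}$ under the Hecke operator $T(\ell)$. This image is a form of weight $12(R^2+1)$ on $\SL_2(\Z)$ with integer coefficients. It is therefore an integral combination of the forms $E_4^{3(R^2+1-l)}\eta^{24l}$ with $0\leq l\leq R^2+1$, and these reduce to $\Delta^l$.
\end{proof}

The next lemma will control the cancellation on the right hand side of Theorem~\ref{recurrence}.

\begin{lemma}\label{pairs}
Let $T\geq2$ and $h\in\Z$. The number of pairs of distinct equivalent elements $\alpha,\alpha'\in\calG$ for which
$$
|\alpha|^2,\ |\alpha'|^2\leq8R^2T\qquad\text{and}\qquad3\left(|\alpha'|^2-|\alpha|^2\right)=4R^2h
$$
is $O(RT\log T)$, where the implied constant is absolute.
\end{lemma}

\begin{proof}
Write $\alpha'\equiv\lambda\alpha\pmod{2R}$. The two norms are odd and congruent modulo $2R$, and so $\lambda^2\equiv1\pmod{2R}$. This forces $\lambda\equiv\pm1\pmod R$. Therefore we have $\pm\alpha'=\alpha+R\gamma$ for some $\gamma\in\Z[\sqrt{-1}]$ with $|\gamma|\leq6\sqrt T$. Here $\gamma\neq0$, because $\alpha'\neq\alpha$ and $-\alpha\notin\calG$. The pair $(\alpha,\gamma)$ determines $\alpha'$.

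Fix $\gamma=e\gamma_0$, where $e$ is a positive integer and the coordinates of $\gamma_0$ are coprime. Since
$$
|\alpha'|^2-|\alpha|^2=2R\operatorname{Re}(\alpha\overline\gamma)+R^2|\gamma|^2
$$
is prescribed, $\alpha$ lies on a fixed line perpendicular to $\gamma_0$. Consecutive lattice points on such a line are at distance $|\gamma_0|$. Thus there are at most $1+6R\sqrt T/|\gamma_0|\ll R\sqrt T/|\gamma_0|$ choices for $\alpha$. The total number of pairs is then
\[
\ll\sum_{e\leq6\sqrt T}\ \sum_{0<|\gamma_0|\leq6\sqrt T/e}\frac{R\sqrt T}{|\gamma_0|}\ll\sum_{e\leq6\sqrt T}\frac{RT}{e}\ll RT\log T.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{Proof}

Increasing $\beta$ only strengthens the theorem, and so we fix $\beta$ with
$$
\frac45\leq\beta<\frac{1+\sqrt5}{4}.
$$
We fix $\nu\in\{0,1\}$, and we assume that there are arbitrarily large $Y$ for which
\begin{equation}\label{assume}
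N_\nu(x)\leq x^\beta\qquad\text{for all }x\in[Y,Y^8].
\end{equation}
We shall reach a contradiction. Below, $Y$ tends to infinity through such values, and implied constants may depend on the fixed parameters.

\subsection{A counting lemma}

We let
$$
\calS:=\{24n-1\ :\ n\geq1,\ p(n)\equiv\nu\pmod2\},
$$
and we let $S(x)$ be the number of elements of $\calS$ up to $x$. Clearly $S(x)\leq N_\nu(x)$. We say that a pair $(a,n)$ of positive integers {\it meets} $\calS$ if $an/d^2\in\calS$ for some $d\mid\gcd(a,n)$.

\begin{lemma}\label{count}
Assume (\ref{assume}). If $Y^{5/3}\leq x\leq Y^8$, then at most $x^{\beta+o(1)}$ pairs $(a,n)$ with $an\leq x$ meet $\calS$.
\end{lemma}

\begin{proof}
For given $d$ and $s\in\calS$, there are $\tau(s)$ pairs with $d\mid\gcd(a,n)$ and $an=d^2s$. The number of pairs is therefore at most $x^{o(1)}\sum_{d\geq1}S(x/d^2)$. If $d\leq x^{1-\beta}$, then $x/d^2\geq x^{2\beta-1}\geq x^{3/5}\geq Y$, and (\ref{assume}) applies. Using the trivial bound for the remaining $d$, we find that
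\[
\sum_{d\geq1}S(x/d^2)\leq\sum_{d\leq x^{1-\beta}}\frac{x^\beta}{d^{2\beta}}+\sum_{d>x^{1-\beta}}\frac{x}{d^2}\ll x^\beta.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{main} (1)}

Here $\nu=1$, and so $c(s)=1$ if and only if $s\in\calS\cup\{-1\}$. Since $4\beta^2-2\beta-1<0$, we may fix $0<\varepsilon<1/20$ for which
\begin{equation}\label{eps}
\beta(4\beta-3)+2\varepsilon<1-\beta.
\end{equation}

We first choose $T$ with
\begin{equation}\label{doubling}
Y^{5/3}\leq T\leq Y^{7/4}\qquad\text{and}\qquad S(4T)\leq4^{24}S(T).
\end{equation}
To see that this is possible, let $T_l:=4^lY^{5/3}$, and let $L$ be the least integer with $T_L>Y^{7/4}$. Then $4^L>Y^{1/12}$, and $S(T_0)\geq1$ because $23\in\calS$. If (\ref{doubling}) failed for each of $T_0,\dots,T_{L-1}$, then we would have $S(T_L)>4^{24L}>Y^2$. This is impossible for large $Y$, as $T_L\leq4Y^{7/4}$.

Let $M:=S(T)$, so that $1\leq M\leq T^\beta$ by (\ref{assume}). Let $R$ be the power of 2 with
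$$
MT^\varepsilon\leq R<2MT^\varepsilon,
$$
and let $P:=4R^2$. Since $3(R^2+1)\leq P$, Proposition~\ref{thetapoly} allows us to apply Theorem~\ref{recurrence} with $k=1$ to the reduction of each $\theta_C$. Comparing the coefficients of $q^a$, we obtain for $C\in\calC_R$ and $a\geq1$ that
\begin{equation}\label{binary}
\sum_{\substack{\alpha\in C\\3|\alpha|^2<P}}b\left(a,P-3|\alpha|^2\right)\equiv\#\left\{(\alpha,s)\in C\times(\calS\cup\{-1\})\ :\ 3|\alpha|^2+Ps=a\right\}\pmod2.
\end{equation}

We now show that the set on the right often has exactly one element. Let
$$
\Omega:=\{(\alpha,s)\in\calG\times\calS\ :\ |\alpha|^2\leq PT,\ s\leq T\},
$$
so that $\#\Omega\gg R^2TM$. To $(\alpha,s)\in\Omega$ we attach the class $C$ of $\alpha$ and the integer $a:=3|\alpha|^2+Ps\leq4PT$. We call $(\alpha,s)$ {\it isolated} if it is the only element of the set in (\ref{binary}) for this $C$ and $a$.

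Suppose that $(\alpha',s')$ is a second element of that set. Then $\alpha'$ is equivalent to $\alpha$, and we have
$$
s'\leq4T,\qquad|\alpha'|^2\leq2PT=8R^2T,\qquad3\left(|\alpha'|^2-|\alpha|^2\right)=4R^2(s-s').
$$
The last equation also shows that $\alpha'\neq\alpha$. By (\ref{doubling}) there are $O(M^2)$ possibilities for $(s,s')$. Lemma~\ref{pairs} then shows that the number of elements of $\Omega$ which are not isolated is
$$
\ll M^2RT\log T\leq R^2TM\cdot T^{-\varepsilon}\log T=o(\#\Omega).
$$
Distinct isolated elements give distinct pairs $(C,a)$. Hence there are $\gg R^2TM$ pairs $(C,a)$, with $a\leq4PT$, for which the right hand side of (\ref{binary}) is 1.

For each such $(C,a)$, some term $b(a,n)$ on the left hand side is nonzero, and so $(a,n)$ meets $\calS$. Here $n<P$, and $C$ contains an element of norm $(P-n)/3$. There are at most $\tau(m)$ ideals of norm $m$, and so a given $(a,n)$ arises from at most $T^{o(1)}$ classes $C$. We conclude that at least $R^2MT^{1-o(1)}$ pairs $(a,n)$ with
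$$
an\leq x:=4P^2T=64R^4T
$$
meet $\calS$.

We have $x\geq T\geq Y^{5/3}$. We also have $x\ll T^{1+4\beta+4\varepsilon}\leq T^{9/2}\leq Y^{63/8}$, and so $x\leq Y^8$ for large $Y$. Lemma~\ref{count} now gives
$$
M^3T^{1+2\varepsilon}\leq\left(M^4T^{1+4\varepsilon}\right)^\beta T^{o(1)}.
$$
Since $4\beta-3>0$ and $M\leq T^\beta$, it follows that
$$
T^{1-\beta}\leq M^{4\beta-3}T^{2\varepsilon+o(1)}\leq T^{\beta(4\beta-3)+2\varepsilon+o(1)}.
$$
This contradicts (\ref{eps}). \qed

\subsection{Proof of Theorem~\ref{main} (2)}

Here $\nu=0$. The idea is that a recurrence which contains no even partition number must have an even number of terms. We use Theorem~\ref{recurrence} with $g=\Delta$, and we vary $k$ so that the number of terms changes parity on the left but not on the right.

Let $P$ be the power of 4 with $Y\leq P<4Y$. The number of terms on the left is
$$
L(k):=\#\{t\geq1\text{ odd}\ :\ 3t^2<kP\}.
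$$
We let $W:=P^{1/4}$ and $Z:=P^{3/4}$. Let $\mathcal W$ be the set of integers $w\equiv1\pmod{24}$ in $(W,2W]$, and let $\mathcal Z$ be the set of primes $r\equiv1\pmod{24}$ in $(Z,2Z]$. We have $\#\mathcal Z\gg Z/\log Z$.

\begin{lemma}\label{Weyl}
As $P\to\infty$, the proportion of triples $(w,r,r')\in\mathcal W\times\mathcal Z\times\mathcal Z$ for which $L(wr)\equiv L(wr')\pmod2$ tends to $1/2$.
\end{lemma}

\begin{proof}
If $3\nmid k$, then $\sqrt{kP/3}$ is irrational, and $L(k)$ is odd exactly when the fractional part of $\sqrt{kP/48}$ lies in $(1/4,3/4)$. It is therefore enough to show that the points
$$
\left(\sqrt{wrP/48},\ \sqrt{wr'P/48}\right)
$$
become equidistributed modulo $\Z^2$. By Weyl's criterion, we must show for fixed integers $(h,h')\neq(0,0)$ that the average of $\exp(2\pi i\,\xi\sqrt{wP/48})$ tends to 0, where $\xi:=h\sqrt r+h'\sqrt{r'}$.

By symmetry we may suppose that $h\neq0$. For each $r'$, the $r$ with $|\xi|<\sqrt Z/(\log Z)^2$ lie in an interval of length $O(Z/(\log Z)^2)$. These pairs $(r,r')$ have proportion $o(1)$, and we discard them. For the others we have $|\xi|=P^{3/8+o(1)}$.

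We use van der Corput's fifth derivative test (Theorem~5.13 of \cite{Titchmarsh}). It asserts that if a smooth real function $\phi$ satisfies $|\phi^{(5)}|\asymp\lambda$ on an interval $I$ of length $H\geq1$, then
$$
\sum_{l\in I\cap\Z}\exp(2\pi i\phi(l))\ll H\lambda^{1/30}+H^{7/8}\lambda^{-1/30}.
$$
We write $w=24l+1$ and take $\phi(l):=\xi\sqrt{(24l+1)P/48}$. Then $H\asymp W$ and
$$
\lambda=|\xi|P^{1/2}W^{-9/2}=W^{-1+o(1)}.
$$
The sum over $w\in\mathcal W$ is thus at most $W^{29/30+o(1)}$ in absolute value, which proves the lemma.
\end{proof}

We have $\beta-1/2<1/(1+\sqrt5)$, and so we may fix $\kappa>1+\sqrt5$ with $\kappa(\beta-1/2)<1$. The function $(\kappa+1)/(\kappa+2)$ is increasing, and it equals $(1+\sqrt5)/4$ at $\kappa=1+\sqrt5$. Using also that $\beta\geq4/5$, we have
\begin{equation}\label{kappa}
3<\kappa<\frac{10}{3},\qquad(\kappa+2)\beta<\kappa+1,\qquad\kappa\left(\beta+\frac12\right)<\kappa+1.
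\end{equation}
We let $A:=P^\kappa$.

Suppose that $a\equiv11\pmod{24}$ and $k\equiv1\pmod{24}$, where $1\leq a\leq2A$ and $1\leq k\leq4P$. Let $I(a)$ be the set of positive integers $s\equiv-1\pmod{24}$ for which $a-Ps=3t^2$ with $t\geq1$ odd. Such a $t$ is at most $\sqrt A$, and it lies in one of at most four classes modulo $P$. Hence
\begin{equation}\label{sizeI}
\#I(a)\ll\sqrt A/P\leq P^{2/3}.
\end{equation}
If $a+kP$ is not three times a square, then the term $q^{-k}$ of $F_k$ does not contribute to the coefficient of $q^a$ in $\Delta(q^3)F_k(q^P)$. In this case Theorem~\ref{recurrence} gives
\begin{equation}\label{unary}
\sum_{\substack{t\geq1\ \mathrm{odd}\\3t^2<kP}}b\left(a,kP-3t^2\right)=\sum_{s\in I(a)}b(s,k).
\end{equation}
We call $(a,k)$ {\it regular} if $a+kP$ is not three times a square, and if none of the pairs $(a,kP-3t^2)$ and $(s,k)$ in (\ref{unary}) meets $\calS$. There are three ways in which this can fail.

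\smallskip
\noindent
(i) Some pair $(a,n)$ with $n=kP-3t^2$ meets $\calS$. Here $an\leq8AP^2$. Given $n$, the odd number $t\leq2P$ satisfies $3t^2\equiv-n\pmod P$, and so there are at most 8 choices for $(t,k)$. By Lemma~\ref{count}, this accounts for at most $(AP^2)^{\beta+o(1)}$ pairs $(a,k)$.

\smallskip
\noindent
(ii) Some pair $(s,k)$ with $s\in I(a)$ meets $\calS$. Here $sk\leq8A$, and each $s$ lies in $I(a)$ for at most $\sqrt A$ values of $a$. By Lemma~\ref{count}, this accounts for at most $A^{\beta+1/2+o(1)}$ pairs $(a,k)$.

\smallskip
\noindent
(iii) The integer $a+kP$ is three times a square. This accounts for $O(P\sqrt A)$ pairs.

\smallskip
\noindent
Both applications of Lemma~\ref{count} are valid, since $Y^{5/3}\leq8A\leq8AP^2\leq Y^8$ for large $Y$. By (\ref{kappa}), there is a fixed $\delta>0$ for which all but $O(AP^{1-\delta})$ of the pairs $(a,k)$ are regular.

Now suppose that $(a,k)$ is regular and that $a>A$ is prime. Since $P\equiv16\pmod{24}$, each $n=kP-3t^2$ in (\ref{unary}) has $n\equiv13\pmod{24}$, and so $an\equiv-1\pmod{24}$. We also have $sk\equiv-1\pmod{24}$ for $s\in I(a)$. Every positive $N\equiv-1\pmod{24}$ outside $\calS$ has $c(N)=1$. By (\ref{defF}), each term of (\ref{unary}) is therefore the number of common divisors of its two arguments, taken modulo 2. As $n<4P^2<a$, we have $\gcd(a,n)=1$. Thus (\ref{unary}) becomes
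\begin{equation}\label{parity}
L(k)\equiv\sum_{s\in I(a)}\tau(\gcd(s,k))\pmod2.
\end{equation}

Let $\mathcal A$ be the set of primes $a\equiv11\pmod{24}$ in $(A,2A]$, and choose $(a,w,r,r')$ uniformly at random in $\mathcal A\times\mathcal W\times\mathcal Z\times\mathcal Z$. The product $wr\leq4P$ determines $w$ and $r$, because the prime $r$ exceeds $2W$. Hence $(a,wr)$ is uniformly distributed on a set of $\gg AP/(\log P)^2$ pairs, and so it is regular with probability $1-o(1)$.

Each $s\in I(a)$ has $O(1)$ prime factors larger than $Z$. By (\ref{sizeI}), the probability that $r$ divides some element of $I(a)$ is
$$
\ll\frac{P^{2/3}\log Z}{Z}=o(1).
$$
When it does not, we have $\gcd(s,wr)=\gcd(s,w)$ for all $s\in I(a)$. The same statements hold for $r'$. By (\ref{parity}), with probability $1-o(1)$ we therefore have that
$$
L(wr)\equiv\sum_{s\in I(a)}\tau(\gcd(s,w))\equiv L(wr')\pmod2.
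$$
This contradicts Lemma~\ref{Weyl}, and it completes the proof of Theorem~\ref{main}. \qed

\section{Examples}\label{Examples}

We close with one instance of each of the two recurrences used above.

\begin{example}
We take $g=\Delta$, $P=32$ and $k=1$. Theorem~\ref{recurrence} gives
$$
F_{29}+F_5=\left(q^3+q^{27}+q^{75}+q^{147}+\dots\right)\left(q^{-32}+q^{736}+\dots\right).
$$
Suppose that $0<a<739$ is coprime to $145$ and that $a\equiv19\pmod{24}$. Then $p\left(\frac{29a+1}{24}\right)$ and $p\left(\frac{5a+1}{24}\right)$ have opposite parity if and only if $(a+32)/3$ is a square.

\begin{center}
\begin{tabular}{|c|l|l|c|}
\hline
$a$&$p((29a+1)/24)$&$p((5a+1)/24)$&$(a+32)/3$\\
\hline
19&$p(23)=1255$&$p(4)=5$&17\\
43&$p(52)=281589$&$p(9)=30$&25\\
67&$p(81)=18004327$&$p(14)=135$&33\\
91&$p(110)=607163746$&$p(19)=490$&41\\
\hline
\end{tabular}
\end{center}
\end{example}

\begin{example}
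We take $R=4$ and $P=64$, and we let $C$ be the class of $1+2\sqrt{-1}$. The reduction of $\theta_C$ is
$$
\Delta^5=q^5+q^{13}+q^{29}+q^{37}+q^{45}+\dots,
$$
and so Theorem~\ref{recurrence} gives
$$
F_{49}+F_{25}=q^{-49}+q^{-25}+q^{23}+q^{47}+q^{71}+\dots.
$$
In agreement with the coefficients of $q^{23}$ and $q^{47}$, the sums
$$
p(47)+p(24)=124754+1575\qquad\text{and}\qquad p(96)+p(49)=118114304+173525
$$
are both odd.
\end{example}

\end{document}
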